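\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{{\rm d}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Minkowski Valuations Preserving Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The difference body and projection body operators are continuous, translation invariant Minkowski valuations which take ellipsoids to ellipsoids. We show that this property can replace every equivariance assumption in their characterization. In all dimensions of source and target, the even valuations with this property either have images of constant shape or are linear images of fiber integrals of the two operators.
\end{abstract}

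\section{Introduction and Main Results}

We write $\K^n$ for the set of non-empty compact convex subsets of $\R^n$, with the Hausdorff metric. For $K\in\K^n$, let $h(K,\cdot)$ be its support function, $S_{n-1}(K,\cdot)$ its surface area measure, $s(K)$ its Steiner point, and $K|L$ its orthogonal projection to a subspace $L$. With $V_k$ denoting $k$-dimensional volume, the {\em difference body} and the {\em projection body} of $K$ are given by
\[ DK=K+(-K),\qquad h(\Pi K,u)=V_{n-1}(K|u^\perp),\quad u\in S^{n-1}. \]
A map $\Phi:\K^n\to\K^m$ is a {\em Minkowski valuation} if
\[ \Phi(K\cup M)+\Phi(K\cap M)=\Phi K+\Phi M \]
whenever $K\cup M$ is convex. It is {\em even} if $\Phi(-K)=\Phi K$. Throughout, {\em all valuations are assumed to be continuous and translation invariant}.

The special role of $D$ and $\Pi$ was explained by Ludwig \cite{Lud02,Lud05}.

\st{Theorem.} {\em Let $\Phi:\K^n\to\K^n$ be a Minkowski valuation. If $\Phi AK=A\Phi K$ for all $A\in SL(n)$, then $\Phi=cD$. If $\Phi AK=A^{-T}\Phi K$ for all $A\in SL(n)$, then $\Phi=c\Pi$. In both cases $c\ge0$.}

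\medskip
It is natural to ask how much symmetry such a characterization requires. Schneider and Schuster \cite{SS} reduced the group to $SO(n)$. For $n\ge3$, they proved that a rotation equivariant Minkowski valuation taking polytopes to polytopes is a combination of $\Pi$ and the maps $K\mapsto\pm(K-s(K))$. Henkel and Wannerer \cite{HW} kept $SL(n)$ but admitted other representations as targets. Abardia-Ev\'equoz, Colesanti and Saor\'in G\'omez \cite{ACS} studied, without equivariance, the valuations for which $V_n(\Phi K)$ is comparable to $V_n(K)$. For $n\ge3$, that condition excludes $\Pi$.

We show that no group is needed if polytopes are replaced by ellipsoids. An {\em ellipsoid} is an affine image, of any dimension, of the unit ball $B^n$. We say that $\Phi$ {\em preserves ellipsoids} if $\Phi E$ is an ellipsoid whenever $E$ is. No relation between the two ellipsoids is prescribed. We say that $\Phi$ has {\em constant shape} if all these images are of the form $x+\lambda E_0$, $\lambda\ge0$, with one ellipsoid $E_0$.

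Without equivariance, valuations of all intermediate degrees occur. Let $L,N\subseteq\R^n$ be orthogonal subspaces with $\dim L=r\ge2$ and $\dim N=l\ge0$. Define convex bodies in $L$ by
\begin{align*}
h(D_{L,N}K,u)&=V_{l+1}\big(K|(N+\R u)\big),\\
h(\Pi_{L,N}K,u)&=V_{l+r-1}\big(K|(N+(L\cap u^\perp))\big),\qquad u\in L\cap S^{n-1}.
\end{align*}
By Fubini's theorem, these are the Minkowski integrals of the difference bodies, respectively the projection bodies, of the sections of $K|(L+N)$ parallel to $L$. Thus $D_{L,N}K$ is, up to normalization, the difference body of a fiber body in the sense of Billera and Sturmfels \cite{BS}; see also \cite{MM}. For $L=\R^n$ we recover $D$ and $\Pi$.

Along with $\Phi$, the map $K\mapsto\Phi K-s(\Phi K)$ is a Minkowski valuation. Hence it is no restriction to assume $s(\Phi K)=0$.

\st{Theorem 1.} {\em Let $n\ge2$, and let $\Phi:\K^n\to\K^m$ be an even Minkowski valuation with $s(\Phi K)=0$ for all $K$. Then $\Phi$ preserves ellipsoids if and only if one of the following holds.}\\[2mm]
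(a) {\em $\Phi K=\varphi(K)E_0$, with a centered ellipsoid $E_0$ and an even real valuation $\varphi\ge0$.}\\[1mm]
(b) {\em $\Phi=AD_{L,N}$, with $L,N$ as above and an injective linear map $A:L\to\R^m$.}\\[1mm]
(c) {\em $\Phi=A\Pi_{L,N}$, with $L,N,A$ as in} (b).

\medskip
For full-dimensional images in $\R^n$ we also remove the evenness. If $g:S^{n-1}\to[-1,1]$ is odd and continuous, let
\[ h(\Pi^gK,\xi)=\frac12\int_{S^{n-1}}|\langle u,\xi\rangle|\,(1+g(u))\,\D S_{n-1}(K,u). \]
This Minkowski valuation agrees with $\Pi$ on centrally symmetric bodies.

\st{Theorem 2.} {\em Let $n\ge3$, and let $\Phi:\K^n\to\K^n$ be a Minkowski valuation with at least one $n$-dimensional image. Suppose that $\Phi$ preserves ellipsoids and does not have constant shape. Then there is $A\in GL(n)$ such that, up to translations of the images, either
\[ \Phi K=A\big(aK+(1-a)(-K)\big)\qquad\mbox{for all }K\in\K^n, \]
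with a constant $a\in[0,1]$, or
\[ \Phi K=A\,\Pi^gK\qquad\mbox{for all }K\in\K^n, \]
with $g$ as above. Conversely, all these operators preserve ellipsoids.}

\st{Remarks.} The operators in Theorem 2 take polytopes to polytopes. So the polytope hypothesis of \cite{SS} appears here as a conclusion.

A valuation as in Ludwig's theorem takes balls to balls, and hence preserves ellipsoids. Unless all its images are points, it satisfies the assumptions of Theorem 2. In this sense, Theorem 2 extends both parts of her theorem for $n\ge3$.

In both theorems it suffices to assume that the members of one non-empty open set of $n$-dimensional ellipsoids are mapped to ellipsoids. Indeed, formula (\ref{gauss}) below, written with Gaussian densities, shows that $h(\Phi AB^n,\xi)$ is real analytic in the positive definite matrix $AA^T$. For $s(\Phi K)=0$, the parallelogram law for its square therefore extends from an open set to all ellipsoids.

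\medskip
The proof starts in the plane. There, the shape of $\Phi E$ turns out to be a holomorphic or antiholomorphic function of the shape of $E$, and then either a constant or a hyperbolic isometry. This determines the Klain functions of $\Phi$ along the lines of the Grassmannian. A differential equation for Klain functions then leads from lines to the whole Grassmannian.

\section{Results on homogeneous valuations}

We first recall what is needed about real valuations, and then prove the homogeneous case of Theorem 1 in a form that does not presuppose convexity. Our reference for convex bodies is \cite{Sch14}.

By McMullen \cite{McM77}, each real valuation on $\K^n$ is uniquely a sum of homogeneous valuations of degrees $0,\dots,n$. A valuation $\varphi$ of degree $k$ vanishes on bodies of dimension less than $k$. By Hadwiger \cite[p.~79]{Had57}, it is a multiple of volume on each $k$-dimensional subspace. Hence its {\em Klain function}
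\[ f(v_1\wedge\dots\wedge v_k)=\varphi([0,v_1]+\dots+[0,v_k]) \]
is well defined on the simple $k$-vectors. It is continuous, and $f(t\zeta)=|t|f(\zeta)$. Using unit $k$-vectors, we also regard $f$ as a function on the Grassmannian $G(n,k)$.

For a simple $k$-vector $\alpha$ belonging to the subspace $G$, put $p_\alpha(K)=\|\alpha\|V_k(K|G)$, and let $p_0=0$. This even valuation has the Klain function $|\langle\alpha,\cdot\rangle|$. For every linear map $A$, acting on $k$-vectors in the usual way,
\begin{equation}\label{pal}
p_\alpha(AK)=p_{A^T\alpha}(K),\qquad p_\alpha(AB^n)=V_k(B^k)\,\|A^T\alpha\|.
\end{equation}

\st{Lemma 1.} {\em Let $\varphi$ be a real valuation of degree $k$.}\\[2mm]
(a) {\em If $\varphi$ is even, it is determined by its Klain function.}\\[1mm]
(b) {\em If $k<n$ and $\varphi$ vanishes on all $(k+1)$-dimensional bodies, then $\varphi=0$.}\\[1mm]
(c) {\em If $\varphi$ is even, it is a locally uniform limit of linear combinations of the $p_\alpha$.}\\[1mm]
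(d) {\em If $k=n-1$, then $\varphi(K)$ is the integral of a continuous function with respect to $S_{n-1}(K,\cdot)$.}

\medskip
Part (a) is due to Klain \cite{Kla}. For (b), see \cite[Lemma 4]{SS}. Part (c) follows from Alesker's irreducibility theorem \cite{Ale}, since the span of the $p_\alpha$ is $GL(n)$ invariant. Part (d) is due to McMullen \cite{McM80}.

Let $\gamma_1,\dots,\gamma_k$ be independent standard Gaussian vectors in $\R^n$. There is a constant $c_k>0$ such that, for all even $\varphi$ of degree $k$ and all linear maps $A$,
\begin{equation}\label{gauss}
\varphi(AB^n)=c_k\,\mathbb{E}\,f(A\gamma_1\wedge\dots\wedge A\gamma_k).
\end{equation}
For $\varphi=p_\alpha$ this follows from (\ref{pal}), and in general from Lemma 1 (c).

Let $1\le k\le n-1$. Any basis $e_1,\dots,e_n$ of $\R^n$ gives a chart of $G(n,k)$,
\[ \zeta(Y)=\bigwedge_{i=1}^k\Big(e_i+\sum_{a=1}^{n-k}y_{ia}e_{k+a}\Big),\qquad Y=(y_{ia})\in\R^{k\times(n-k)}. \]
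Up to sign, the coordinates of $\zeta(Y)$ are the minors of $Y$, including the empty minor $1$. A {\em pencil} is a two-dimensional space $\{\eta\wedge v:v\in P\}$, where $\eta$ is a simple $(k-1)$-vector and $P$ is a plane. We identify it with the corresponding curve in $G(n,k)$. If $R$ has rank one, then $\zeta(Y+tR)$ is affine in $t$ and runs in a pencil. Every pencil arises in this way for a suitable basis.

The next two lemmas concern the range of the Klain map, which was determined by Alesker and Bernstein \cite{AB}. Determinantal differential operators and closely related uniqueness theorems for this range appear in the work of Faifman \cite{Fai}. We prove the versions that we need.

\st{Lemma 2.} {\em Let $2\le k\le n-2$, and let $f$ be the Klain function of an even valuation of degree $k$. Regard $f(\zeta(Y))$ as a function of one $2\times2$ submatrix $X$ of $Y$, the other entries being fixed. In the sense of distributions, it is annihilated by $\Omega^3$, where
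\[ \Omega=\frac{\partial^2}{\partial x_{11}\partial x_{22}}-\frac{\partial^2}{\partial x_{12}\partial x_{21}}. \]}

\pf By Lemma 1 (c) we may take $f=|\langle\alpha,\cdot\rangle|$ with $\alpha$ simple. The function then has the form $|\det(M+JXQ)|$, with constant matrices of sizes $k\times k$, $k\times2$ and $2\times k$. For invertible $M$ it equals $|\det M|\,|\det(I+XC)|$, where $C=QM^{-1}J$. Approximating $M$ and then $C$ by invertible matrices, and translating $X$, we are reduced to the function $|\det X|$.

On $X\ne0$ the determinant is a submersion, and $\Omega(q\circ\det)=(tq)''\circ\det$ for every distribution $q(t)$ on $\R$. Starting with $|t|$, three applications give $2\,{\rm sgn}\,t$, $4\delta$ and $0$. Hence $\Omega^3|\det X|$ is supported at the origin. It is homogeneous of degree $-4$, and so it is a multiple of the Dirac measure. It also changes sign when the rows of $X$ are interchanged. Therefore it vanishes. \eop

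For an open set $\U\subseteq G(n,k)$, let $\U_j$ consist of all $G$ such that $\dim(G\cap G_0)\ge k-j$ for some $G_0\in\U$. Applying small rotations, we see that $\U_j$ is open. The set $\U_1$ is the union of the pencils meeting $\U$.

\st{Lemma 3.} {\em If the Klain function $f$ of an even valuation vanishes on $\U_1$ for some non-empty open set $\U$, then the valuation is zero.}

\pf Suppose that $f=0$ on $\U_{j-1}$, where $j\ge2$. Let $\dim(G\cap G_0)=k-j$ with $G_0\in\U$. Choose a basis such that
\[ G={\rm lin}\{e_1,\dots,e_k\},\qquad G_0={\rm lin}\{e_{j+1},\dots,e_{k+j}\}. \]
Let $Y$ have the upper left $2\times2$ block $X$ and zeros elsewhere. As $X\to\infty$, every accumulation point of the subspaces belonging to $\zeta(Y)$ contains $e_3,\dots,e_k$ and a non-zero vector of ${\rm lin}\{e_{k+1},e_{k+2}\}$. It therefore lies in the open set $\U_{j-1}$.

Thus $X\mapsto f(\zeta(Y))$ has compact support. By Lemma 2, its Fourier transform vanishes outside a quadric, so the function is zero. In particular, $f(G)=0$. Induction gives $f=0$, and Lemma 1 (a) applies. \eop

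\st{Lemma 4.} {\em Let $f$ be the Klain function of an even valuation of degree $k$, and let $\alpha\in\Lambda^k\R^n$. Suppose that $\omega(Y)=\langle\alpha,\zeta(Y)\rangle$ satisfies $\omega(0)=0$ and $\nabla\omega(0)\ne0$, and that $f(\zeta(Y))=|\omega(Y)|$ near $Y=0$. Then $\alpha$ is simple.}

\pf We may assume $2\le k\le n-2$. Let $Y_0$ be a zero of $\omega$ near $0$, and let $X$ vary in one $2\times2$ submatrix. As $\varepsilon\to0^+$, the functions $|\omega(Y_0+\varepsilon X)|/\varepsilon$ converge locally uniformly to $|\langle C,X\rangle|$, where $C$ is the corresponding submatrix of $\nabla\omega(Y_0)$. By Lemma 2, the limit is annihilated by $\Omega^3$. For $C\neq0$ we have
\[ \Omega^3|\langle C,X\rangle|=2(\det C)^3\,\delta^{(4)}(\langle C,X\rangle), \]
so $\det C=0$. Hence the matrix $\nabla\omega$ has rank one at all zeros of $\omega$ near $0$.

Regard $\alpha$ as a $k$-form, and write it in the dual basis $x_1,\dots,x_k,z_1,\dots,z_{n-k}$ of $e_1,\dots,e_n$. Terms with $d$ factors $z_a$ correspond to $d\times d$ minors in $\omega$. Since $\nabla\omega(0)$ has rank one, we can choose the basis so that the linear part of $\omega$ is $y_{11}$. This part corresponds to $z_1\wedge x_2\wedge\dots\wedge x_k$. Replacing $x_i$ by $x_i+\sum_ac_{ia}z_a$ for $i\ge2$, with suitable constants, we can further arrange that no $2\times2$ minor containing $y_{11}$ occurs in $\omega$. The rank condition holds in the new chart as well.

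Suppose that $\omega\ne y_{11}$. Let $W$ be the lowest homogeneous part of $\omega-y_{11}$, of degree $d\ge2$. Write $Y'$ for $Y$ with $y_{11}$ replaced by $0$. On the zero set of $\omega$ we have $y_{11}=O(\|Y'\|^d)$ and
\[ \partial_{11}\omega\,\partial_{ia}\omega=\partial_{1a}\omega\,\partial_{i1}\omega\qquad\mbox{for }i,a\ge2. \]
This gives $\partial_{ia}W(Y')=O(\|Y'\|^d)$, and hence $\partial_{ia}W(Y')=0$ by homogeneity. But each minor occurring in $W$ has a monomial which avoids $y_{11}$ and contains some $y_{ia}$ with $i,a\ge2$. Since different minors have no monomial in common, this is a contradiction. Thus $\alpha=z_1\wedge x_2\wedge\dots\wedge x_k$. \eop

We call a function on $\R^m$ a {\em quadratic seminorm} if it is the square root of a positive semidefinite quadratic form. These are the support functions of centered ellipsoids, and they are closed under pointwise limits. The next lemma settles the planar case.

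\st{Lemma 5.} {\em Let $g:\R^2\times\R^m\to\R$ be continuous, with $g(tv,\xi)=|t|g(v,\xi)$. Suppose that
\[ H(M,\xi)=\int_{S^1}g(Mu,\xi)\,\D u \]
is a quadratic seminorm in $\xi$ for every $2\times2$ matrix $M$. Then one of the following holds.}\\[2mm]
(I) {\em All $g(v,\cdot)$ are multiples of one quadratic seminorm.}\\[1mm]
(II) {\em $g(v,\xi)=|\langle Sv,\xi\rangle|$ with an injective linear map $S:\R^2\to\R^m$.}

\pf Taking $M$ of rank one, we see that each $g(v,\cdot)$ is a quadratic seminorm. After factoring out their common kernel, we may assume that $H(M,\cdot)$ is a norm for all invertible $M$.

For $z=x+iy$ with $y>0$, define $M_z$ by $M_z^Ta=y^{-1/2}(a_1-xa_2,ya_2)$, and put $H(z,\xi)=H(M_z,\xi)$. Every invertible matrix is of the form $\lambda M_zO$ with $O$ orthogonal, so these values determine $H$. We claim that
\begin{equation}\label{lap}
y^2(\partial_x^2+\partial_y^2)H=\tfrac34H.
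\end{equation}
If $g(\cdot,\xi)$ is replaced by $|\langle\cdot,a\rangle|$, the integral is a multiple of $|a_1-za_2|/\sqrt y$, which satisfies (\ref{lap}). The functions $|\langle\cdot,a\rangle|$ span a dense subspace of the even continuous functions on $S^1$. Hence (\ref{lap}) holds in the sense of distributions, and by elliptic regularity $H$ is real analytic in $z$.

Assume that (I) fails. Then there is a plane in $\R^m$ on which the norms $H(z,\cdot)$ are not all proportional, and the set of such planes is open. In coordinates on one of them,
\[ H(z,\xi)=b(z)\,|\xi_1-\tau(z)\xi_2|,\qquad b>0,\quad {\rm Im}\,\tau>0, \]
where $b$ and $\tau$ are real analytic and $\tau$ is not constant. For $\xi=(t,1)$, equation (\ref{lap}) becomes
\begin{equation}\label{rat}
(\log H)_{z\bar z}+(\log H)_z(\log H)_{\bar z}=\frac3{16y^2}.
\end{equation}
Since $\log H=\log b+\frac12\log\big((t-\tau)(t-\bar\tau)\big)$, the left side is a rational function of $t$. By (\ref{rat}) it has no poles.

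The coefficient of $(t-\tau)^{-2}$ is $-\frac14\tau_z\tau_{\bar z}$. By analyticity, $\tau$ is therefore holomorphic or antiholomorphic. Changing the sign of $\xi_1$ replaces $\tau$ by $-\bar\tau$, so we may assume the former. The residue at $t=\tau$ is then
\[ -\frac{\tau'}2\Big((\log b)_{\bar z}-\frac{\overline{\tau'}}{2(\tau-\bar\tau)}\Big). \]
Its vanishing gives $b=c\,({\rm Im}\,\tau)^{-1/2}$ with a constant $c$. Now $b=H(\cdot,(1,0))$ satisfies (\ref{lap}), which means that $y|\tau'|={\rm Im}\,\tau$. By the Schwarz--Pick lemma, $\tau$ is a M\"obius transformation with real coefficients.

Consequently, for each $\xi$ in our plane there is $a\in\R^2$ with $H(z,\xi)=|a_1-za_2|/\sqrt y$. This means that $H(M,\xi)=\|M^Ta\|$ for all $M$. So $g(\cdot,\xi)$ is the absolute value of a linear form, for all $\xi$ in an open subset of $\R^m$. On this subset,
\[ g(v,\xi)^2=v_1^2q_{11}(\xi)+2v_1v_2q_{12}(\xi)+v_2^2q_{22}(\xi),\qquad q_{12}^2=q_{11}q_{22}, \]
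where the quadratic forms $q_{ij}$ are obtained from $v=(1,0),(0,1),(1,1)$. Both identities are polynomial in $\xi$, and hence hold everywhere.

If $q_{11}$ or $q_{22}$ had rank at least two, it would be irreducible over $\R$. All $q_{ij}$ would then be multiples of it, giving (I). Hence $q_{ij}=\ell_i\ell_j$ with linear forms $\ell_1,\ell_2$. They are independent since (I) fails, and this is (II). \eop

The following result is the main tool for Theorem 1.

\st{Theorem 3.} {\em Let $\varphi_\xi$, $\xi\in\R^m$, be even real valuations of degree $k$ on $\K^n$. Suppose that $\xi\mapsto\varphi_\xi(E)$ is a quadratic seminorm for every ellipsoid $E$. Then one of the following holds.}\\[2mm]
(a) {\em $\varphi_\xi=q(\xi)\varphi$, with a quadratic seminorm $q$ and a real valuation $\varphi$.}\\[1mm]
(b) {\em $\varphi_\xi=p_{T\xi}$, where $T:\R^m\to\Lambda^k\R^n$ is linear, all $T\xi$ are simple, and the adjoint $T^*$ is injective on some pencil.}

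\pf For $k=0$ and $k=n$ the space of valuations is one-dimensional, so (a) holds. Let $1\le k\le n-1$, and let $f(\cdot,\xi)$ be the Klain function of $\varphi_\xi$. Evaluation at $k$-dimensional balls shows that each $f(\zeta,\cdot)$ is a quadratic seminorm. In particular, $f$ is jointly continuous.

Consider a pencil $\eta\wedge P$, with $\eta=v_1\wedge\dots\wedge v_{k-1}$, and a linear map $M:\R^2\to P$. Put
\[ A_tx=t(x_1v_1+\dots+x_{k-1}v_{k-1})+M(x_k,x_{k+1}). \]
As $t\to\infty$, the $k$-vector $t^{1-k}A_t\gamma_1\wedge\dots\wedge A_t\gamma_k$ tends to $\eta\wedge M\gamma$. Here $\gamma$ is an integrable, almost surely non-zero random vector in $\R^2$ with rotation invariant distribution. By (\ref{gauss}) and dominated convergence, Lemma 5 applies to $g(v,\xi)=f(\eta\wedge v,\xi)$. Thus every pencil is of type (I) or (II).

Suppose first that all pencils are of type (I), and that $f\ne0$. Choose an open coordinate box $\U$ in some chart on which $f(\zeta,\cdot)\ne0$. Coordinate lines lie in pencils, so on $\U$ all $f(\zeta,\cdot)$ are positive multiples of one seminorm $q$. Then they are multiples of $q$ on every pencil meeting $\U$. Choose $\xi_0$ with $q(\xi_0)=1$. Lemma 3, applied to $\varphi_\xi-q(\xi)\varphi_{\xi_0}$, gives (a).

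Now suppose that some pencil is of type (II). Choose a chart in which it contains $\zeta(0)$ and $\zeta(R_0)$, with $R_0$ of rank one. For $Y$ near $0$ and rank one matrices $R$ near $R_0$, the functions $f(\zeta(Y),\cdot)$ and $f(\zeta(Y+R),\cdot)$ are linearly independent. So the corresponding pencils are of type (II). Hence, near $0$,
\[ f(\zeta(Y),\xi)=|\langle w(Y),\xi\rangle|, \]
where $w$ can be chosen continuous and nowhere zero. By (II) and continuity, $w$ is affine in all these directions $R$.

These directions contain a basis of the space of matrices, so $w$ agrees near $0$ with a polynomial. The second derivative of this polynomial in the direction $a\otimes b$ vanishes for an open set of pairs $(a,b)$, and hence for all pairs. A function which is affine in all rank one directions is a linear combination of minors \cite[Theorem 5.20]{Dac}. We obtain a linear map $T:\R^m\to\Lambda^k\R^n$ with
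\begin{equation}\label{lin}
f(\zeta,\xi)=|\langle T\xi,\zeta\rangle|
\end{equation}
on an open set $\U$ meeting the original pencil. On that pencil, $T^*$ is injective.

If $T^*$ is injective on a pencil meeting $\U$, then this pencil is of type (II). The squares of both sides of (\ref{lin}) are quadratic forms on it which agree on an open set, so (\ref{lin}) holds on the whole pencil. The pencils form a connected flag manifold, in which injectivity of $T^*$ fails only on a proper analytic subset. By continuity, (\ref{lin}) holds on all of $\U_1$.

For $\xi$ outside a proper subspace, $\langle T\xi,\cdot\rangle$ is a non-zero linear form on the original pencil. It therefore has a zero of first order there, and this zero lies in the open set $\U_1$. Lemma 4, in a chart centered at this zero, shows that $T\xi$ is simple. By continuity, all $T\xi$ are simple. Now Lemma 3, applied to $\varphi_\xi-p_{T\xi}$, gives (b). \eop

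\section{Proof of Theorem 1}

The support functions of $D_{L,N}K$ and $\Pi_{L,N}K$ have the form $u\mapsto p_{\alpha(u)}(K)$ with $\alpha$ linear. By (\ref{pal}), the listed operators preserve ellipsoids.

For the converse, we have to separate the homogeneous components, which are not known in advance to be support functions.

\st{Lemma 6.} {\em Let $q_0,\dots,q_n$ be seminorms on $\R^m$. If $\sum_k\lambda^kq_k$ is a quadratic seminorm for all $\lambda>0$, then all $q_k$ are multiples of one quadratic seminorm.}

\pf The coefficients of the polynomial $Q_\lambda=(\sum_k\lambda^kq_k)^2$ in $\lambda$ are quadratic forms. Let $q=q_j$ be the first non-zero $q_k$. Then $q^2$ is a quadratic form. Comparing the coefficients of $\lambda^{j+k}$, we see by induction that $q_k/q$ is a rational function on $\{q\ne0\}$. Hence $Q_\lambda/q^2$ is the square of a rational function.

If $q^2$ has rank at least two, it is irreducible, and so it divides $Q_\lambda$. If it has rank one, then $Q_\lambda$ is the square of a linear form, and $Q_\lambda\ge\lambda^{2j}q^2$ shows again that $Q_\lambda$ is a multiple of $q^2$. Thus $\sum_k\lambda^kq_k$ is a multiple of $q$ for every $\lambda>0$, and so is each $q_k$. \eop

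Let $\Phi$ be as in Theorem 1, and assume that it preserves ellipsoids. Decompose
\[ h(\Phi K,\xi)=\sum_{k=0}^n\varphi_{k,\xi}(K) \]
into even homogeneous valuations, with Klain functions $f_k(\cdot,\xi)$. If $B_G$ is the unit ball of $G\in G(n,k)$, then
\[ \lambda^{-k}h(\Phi(\lambda B_G),\cdot)\to V_k(B_G)f_k(G,\cdot)\qquad\mbox{as }\lambda\to\infty. \]
So $f_k(G,\cdot)$ is a quadratic seminorm. By (\ref{gauss}), $\xi\mapsto\varphi_{k,\xi}(E)$ is a seminorm for every ellipsoid $E$. It is non-zero if $\dim E=n$ and $f_k\ne0$. By Lemma 6, for fixed $E$ these seminorms are quadratic and proportional. In particular, Theorem 3 applies to each component.

Suppose that a non-zero component is as in Theorem 3 (a). Then every $\varphi_{k,\cdot}(E)$ is a multiple of its seminorm $q$, first for $\dim E=n$ and then, by continuity, for all ellipsoids. Choose $\xi_0$ with $q(\xi_0)=1$. Lemma 1 (a) gives $h(\Phi K,\xi)=q(\xi)h(\Phi K,\xi_0)$ for all $K$. Since $0=s(\Phi K)\in\Phi K$, the last factor is non-negative. This is case (a) of Theorem 1, which also covers $\Phi=\{0\}$.

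Otherwise, each non-zero component has the form $p_{T_k\xi}$ of Theorem 3 (b). Suppose that two degrees $i<j$ occur. Choose a pencil $v_1\wedge\dots\wedge v_{j-1}\wedge P$ on which $T_j^*$ is injective. After a small perturbation, we also have
\[ w=T_i^*(v_1\wedge\dots\wedge v_i)\ne0. \]
Let $\zeta\ne0$ be in this pencil, with subspace $G$, and let $\xi\perp T_j^*\zeta$. Then $\varphi_{j,\xi}(B_G)=0$, while $\varphi_{j,\cdot}(B_G)\ne0$. Proportionality gives $p_{T_i\xi}(B_G)=0$, and since $v_1,\dots,v_i\in G$, it follows that $\xi\perp w$. Hence $T_j^*\zeta$ is parallel to $w$ for all $\zeta$ in the pencil, contradicting injectivity.

Therefore $h(\Phi K,\xi)=p_{T\xi}(K)$ for a single degree $k$. The image of $T$ is a linear space of simple $k$-vectors, of dimension at least two. We use the classical description of such spaces (see, e.g., \cite{Chow}): either all the corresponding subspaces contain a common $(k-1)$-dimensional subspace, or all lie in a common $(k+1)$-dimensional subspace.

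In the first case, call the common subspace $N$, and let $\eta$ be a unit $(k-1)$-vector of $N$. Then $T\xi=\eta\wedge A^T\xi$, where $A^T$ maps $\R^m$ linearly onto a subspace $L\subseteq N^\perp$. This gives $\Phi=AD_{L,N}$.

In the second case, call the common subspace $H$, and let $*$ be its Hodge star. Then $T\xi=*A^T\xi$, where $A^T$ maps $\R^m$ linearly onto a subspace $L\subseteq H$. With $N=H\cap L^\perp$, this gives $\Phi=A\Pi_{L,N}$. \eop

\section{Proof of Theorem 2}

The converse statement is clear. Let $\Phi$ satisfy the assumptions, with $s(\Phi K)=0$. The even Minkowski valuation $\Psi K=\Phi K+\Phi(-K)$ agrees with $2\Phi$ on ellipsoids and has an $n$-dimensional image. By Theorem 1, after composing with a linear map and subtracting Steiner points again, we have $\Psi=D$ or $\Psi=\Pi$. Since $0\in\Phi K\subseteq\Psi K$, McMullen's decomposition shows that $\Phi$ is homogeneous, of degree $1$ or $n-1$ respectively.

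We use the standard description of the summands of a polytope $P$; see \cite[Section 3.2]{Sch14}. A summand is a polytope, and its face corresponding to an edge $e$ of $P$ is a translate of $\lambda_ee$, with $0\le\lambda_e\le1$. These factors determine the summand up to translation. They agree on the three edges of a triangular two-face, and on opposite edges of a two-face which is a parallelogram.

\medskip\noindent{\em The case $\Psi=D$.} For a tetrahedron $\Delta$, the body $\Phi\Delta$ is a summand of the affine cuboctahedron $D\Delta$. Each edge of $D\Delta$ lies in a triangular face. Four of these triangles are translates of the facets of $\Delta$, and any two of them contain opposite edges of a parallelogram face. The same holds for the other four and $-\Delta$. Hence, up to translation,
\begin{equation}\label{tet}
\Phi\Delta=a(\Delta)\Delta+b(\Delta)(-\Delta).
\end{equation}

Let $\Delta={\rm conv}\{v_0,v_1,v_2,v_3\}$, and let $v$ lie strictly between $v_0$ and $v_3$. The triangle $C={\rm conv}\{v,v_1,v_2\}$ cuts $\Delta$ into tetrahedra $\Delta_1\ni v_0$ and $\Delta_2\ni v_3$, and
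\[ \Phi\Delta+\Phi C=\Phi\Delta_1+\Phi\Delta_2. \]
Neither $\Phi C$ nor $\Phi\Delta_2$ has an edge parallel to $[v_0,v_1]$. Let $u$ be a generic vector in the normal cone of $\Delta$ at this edge. Comparing the faces of both sides with outer normal $u$ gives $a(\Delta)=a(\Delta_1)$. The normal $-u$ gives $b(\Delta)=b(\Delta_1)$.

So $a$ and $b$ do not change when a vertex slides along the line of an incident edge, as long as the tetrahedron does not degenerate. Such moves connect all tetrahedra of a three-dimensional subspace, and hence $a,b$ are constant there. By continuity, (\ref{tet}) holds with the same constants for the triangles of that subspace. One triangle determines $a$ and $b$. Thus the constants agree for subspaces sharing a plane, and hence for all three-dimensional subspaces.

It follows that $\Phi K$ and $a(K-s(K))+b(s(K)-K)$ coincide on triangles. By dissection and continuity, they coincide on all two-dimensional bodies. Lemma 1 (b), applied to the support functions, shows that they coincide on $\K^n$. Finally, $\Psi=D$ gives $a+b=1$.

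\medskip\noindent{\em The case $\Psi=\Pi$.} The use of generic polytopes here is taken from the proof of Theorem 5 (b) in \cite{SS}. Call a finite set $Z\subset S^{n-1}$ {\em generic} if any three of its elements are linearly independent. Call it {\em rich} if it positively spans $\R^n$ even after any one element is removed.

Let $Z$ be generic and rich. For positive numbers $a=(a_u)_{u\in Z}$ with $\sum a_uu=0$, Minkowski's existence theorem gives a polytope $P_a$ with facet normals $u$ and facet areas $a_u$. All two-faces of the zonotope $\Pi P_a$ are parallelograms, and these faces connect all edges of a given direction. Its summand $\Phi P_a$ therefore satisfies
\[ h(\Phi P_a,\xi)=\frac12\sum_{u\in Z}c_u(a)|\langle u,\xi\rangle|,\qquad 0\le c_u(a)\le a_u. \]
The functions $|\langle u,\cdot\rangle|$, $u\in Z$, are linearly independent. By Lemma 1 (d), $c_u$ thus extends to a linear function on the space $\{a:\sum a_uu=0\}$. It vanishes at the non-negative elements with $a_u=0$. Since $Z$ is rich, these span the hyperplane $a_u=0$ of that space. Hence $c_u(a)=w(u)a_u$ with $0\le w(u)\le1$.

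By continuity of $\Phi$, the number $w(u)$ does not change if $Z$ is enlarged to another generic set. Given two rich generic sets containing $u$, there is a third one containing $u$ whose union with either of them is generic. So $w(u)$ depends only on $u$. We conclude that
\begin{equation}\label{w}
h(\Phi K,\xi)=\frac12\int_{S^{n-1}}|\langle u,\xi\rangle|\,w(u)\,\D S_{n-1}(K,u)
\end{equation}
for every $n$-polytope $K$ with a generic set of facet normals, since this set can be enlarged to a rich one.

Let $u_j\to u$. Choose $n$-simplices $P_j$ with $u_j$ as a facet normal, converging to an $n$-simplex $P$. By (\ref{w}), every accumulation point of the bounded coefficient vectors of the $\Phi P_j$ represents $\Phi P$. Linear independence gives $w(u_j)\to w(u)$. Thus $w$ is continuous, and (\ref{w}) extends by approximation to all convex bodies.

Applying $\Psi=\Pi$ to simplices, we get $w(u)+w(-u)=1$. Hence $g=2w-1$ is odd, $|g|\le1$, and $2\Phi=\Pi^g$. \eop

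\section{Open Problems}

For a valuation which is not even, Theorem 1 determines the values on centrally symmetric bodies. Theorem 2 gives the remaining values in cases (b) and (c) when $L=\R^n$ and $n\ge3$.

\st{Problem 1.} {\em For $L\ne\R^n$, which Minkowski valuations satisfy $\Phi K+\Phi(-K)=D_{L,N}K$ for all $K$, and which satisfy the same equation with $\Pi_{L,N}$?}

\medskip
An answer to the next question would unite Theorem 1 with the translation invariant classification in \cite{HW}.

\st{Problem 2.} {\em Which Minkowski valuations $\Phi:\K^n\to\K^m$ map all $n$-dimensional ellipsoids to affinely equivalent bodies?}

\end{document}
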